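# Wigner functions near a closed orbit: the Airy law, its breakdown, and the hydrogen atom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lohr proved Airy–Gaussian asymptotics for the Wigner functions of orbital coherent states of the isotropic harmonic oscillator. We prove a normal form for states concentrated on a general closed curve, valid modulo $O(h^\infty)$ in a fixed neighbourhood. Where the symplectic curvature of the curve is nonzero, it gives a complete uniform Airy expansion. Where it vanishes, the Airy law fails and a quartic law with a higher peak replaces it. We apply this to the orbital coherent states of the hydrogen atom. Their Wigner functions have sup norm of order $h^{-3}$, $h^{-8/3}$, $h^{-11/4}$ or $h^{-14/5}$, according as the eccentricity satisfies $e=0$, $0<e<\sqrt{5/8}$, $\sqrt{5/8}\le e<1$ or $e=1$.

## 1. Introduction

For $\varphi,\psi\in L^2(\mathbb R^d)$ let
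$$W_h(\varphi,\psi)(x,\xi)=(2\pi h)^{-d}\int \varphi(x+\tfrac v2)\,\overline{\psi(x-\tfrac v2)}\,e^{-iv\cdot\xi/h}\,dv .$$
By Cauchy–Schwarz,
$$\|W_h(\varphi,\psi)\|_\infty\le(\pi h)^{-d}\|\varphi\|_2\|\psi\|_2. \tag{1}$$

### Previous results

Lohr [L1, Theorem 1.3] treats the eigenfunctions of the isotropic oscillator that concentrate on one orbit. He obtains a leading-order uniform Airy formula near the orbit. Its scaling limit is an Airy function at scale $h^{2/3}$ across the energy surface, times a Gaussian at scale $h^{1/2}$ within it.

The corresponding problem for the hydrogen atom is proposed as future work in [L1] and [L2]. For those states, the phase-space results I know concern weak limits [L2, L3].

Hanin and Zelditch prove Airy asymptotics for eigenspace projections of the oscillator [HZ1], and for smoothed spectral sums when the energy surface is strictly convex [HZ2]. These results concern sums over many eigenfunctions.

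The description of Wigner functions by chords is due to Berry [B1, B2]. The surface of chord midpoints of a periodic orbit appears in [TAO]. The oddness of the chord phase is exploited for Lagrangian submanifolds in [DMR]. I use all three ideas.

### What is new

1. Theorems 1 and 2 extend Lohr's theorem from round circles to general closed curves and general transverse profiles, to all orders in $h$. They apply in particular to anisotropic oscillators.
2. Theorem 3 gives the law at points where the Airy law fails, uniformly through the transition. Such points cannot occur on orbits of Hamiltonians with positive definite Hessian.
3. Theorem 4 gives sharp asymptotics of the sup norm over all of phase space.
4. Theorem 5 solves the hydrogen problem at every point of every non-collision orbit. It also gives the order of the sup norm for every orbit, including collision orbits. For collision orbits I do not determine the sharp constant.

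## 2. Statements

Let $d\ge2$, $\varepsilon=\sqrt h$, $\langle v\rangle=(1+|v|^2)^{1/2}$ and $\sigma((x,\xi),(x',\xi'))=\xi\cdot x'-x\cdot\xi'$.

An *amplitude* $a(\text{parameters};\text{variables})$ is a smooth function of the parameters with values in the Schwartz space of the variables. We allow $\varepsilon\in[0,\varepsilon_0]$ as a parameter, so amplitudes have complete expansions in powers of $h^{1/2}$.

### Orbital states

Let $\gamma=(q,p):\mathbb R/T\mathbb Z\to\mathbb R^{2d}$ be a smooth embedded curve, and put $S(t)=\int_0^tp\cdot dq$. An *orbital state* on $\gamma$ is a family, indexed by a sequence $h\to0$, of the form
$$\psi_h=h^{-1/4}\int_0^Tu_t\,dt+O_{L^2}(h^\infty),\qquad u_t(x)=h^{-d/4}e^{\frac ih[S(t)+p(t)\cdot(x-q(t))]}\,a\Big(t,\varepsilon;\frac{x-q(t)}\varepsilon\Big). \tag{2}$$
Here $a$ is an amplitude defined for $t\in\mathbb R$, and $u_t$ must be $T$-periodic for each $h$ in the sequence. Such superpositions of wave packets are standard; see [GUW].

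Write $W=W_h(\psi_h,\psi_h)$. With $a_t=a(t,0;\cdot)$, define the *profile* and the *symplectic curvature* by
$$G_t(Y)=2\int_{\mathbb R}W_1(a_t,a_t)(Y-\eta\dot\gamma(t))\,d\eta,\qquad \kappa(t)=\sigma(\dot\gamma(t),\ddot\gamma(t)).$$
The profile is a real Schwartz function on $\mathbb R^{2d}/\mathbb R\dot\gamma(t)$.

Let $\dot\gamma^\sigma=\{Y:\sigma(Y,\dot\gamma)=0\}$. If $\gamma$ is an orbit of a Hamiltonian $H$, then $\sigma(Y,\dot\gamma)=dH(Y)$. In that case $\dot\gamma^\sigma$ is the tangent space of the energy surface, and $\kappa=H''(\dot\gamma,\dot\gamma)$.

Call the state *Gaussian* if
$$G_t(w)=(\pi^dT)^{-1}e^{-Q_t(w)}\qquad\text{for } w\in\dot\gamma(t)^\sigma,$$
where $Q_t\ge0$ is a quadratic form with kernel $\mathbb R\dot\gamma(t)$.

Call $t_0$ *regular* if $\dot\gamma(t_0)$ and $\ddot\gamma(t_0)$ are linearly independent and $\gamma(t_0)$ is not the midpoint of two distinct points of $\gamma$.

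### Chords

Put
$$m=\tfrac12(\gamma(t)+\gamma(s)),\qquad c=\gamma(t)-\gamma(s),\qquad \mathcal A=S(t)-S(s)-\tfrac12(p(t)+p(s))\cdot(q(t)-q(s)).$$
Thus $\mathcal A$ is the symplectic area between an arc and its chord. Differentiation gives
$$d\mathcal A=\sigma(c,dm). \tag{3}$$

Set $t=\theta+\tau$ and $s=\theta-\tau$. Then $m$ is even in $\tau$, while $c$ and $\mathcal A$ are odd. By (3), $\partial_\tau\mathcal A=2\kappa(\theta)\tau^2+O(\tau^4)$. By Whitney's theorem, a smooth even function of $\tau$ is a smooth function of $\tau^2$. Hence
$$m=M(\theta,\tau^2),\qquad c=2\tau V(\theta,\tau^2),\qquad \mathcal A=\tfrac23\tau^3K(\theta,\tau^2),$$
with $M,V,K$ smooth in $(\theta,\rho)$. Fix smooth extensions to $\rho<0$. At $\rho=0$,
$$M=\gamma,\qquad M_\rho=\ddot\gamma/2,\qquad V=\dot\gamma,\qquad K=\kappa .$$

Let $t_0$ be regular, and fix a linear complement $\mathcal E$ of $\operatorname{span}(\dot\gamma(t_0),\ddot\gamma(t_0))$. Then
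$$z=M(\theta,\rho)+y,\qquad y\in\mathcal E,$$
defines smooth coordinates $(\theta,\rho,y)$ near $\gamma(t_0)$. Regard $V$ and $K$ as functions of $z$, and put
$$U=\sigma(y,V)-\tfrac12\rho K .$$

### General results

**Theorem 1 (normal form).** *Let $\psi_h$ be an orbital state and let $t_0$ be regular. There are a neighbourhood $\Omega$ of $\gamma(t_0)$, independent of $h$, and an amplitude $B(z,\tau,\varepsilon;X,Y)$, with $(X,Y)\in\mathbb R\times\mathcal E$ and compact support in $\tau$, such that uniformly on $\Omega$*
$$h^dW(z)=\int e^{-\frac ih(2U\tau+K\tau^3/3)}\,B\Big(z,\tau,\varepsilon;\frac{\tau^2-\rho}\varepsilon,\frac y\varepsilon\Big)d\tau+O(h^\infty). \tag{4}$$
*Moreover, $B(\gamma(t),0,0;X,Y)=G_t(Y-\tfrac12X\ddot\gamma(t))$.*

**Theorem 2 (complete uniform Airy expansion).** *Suppose also that $\kappa(t_0)\neq0$. Put $\zeta=2U/K^{1/3}$, with the real cube root. After shrinking $\Omega$, there are amplitudes $A_0,A_1$ such that uniformly on $\Omega$*
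$$h^dW(z)=h^{1/3}A_0\Big(z,\varepsilon;\frac y\varepsilon\Big)\operatorname{Ai}\Big(\frac\zeta{h^{2/3}}\Big)+h^{2/3}A_1\Big(z,\varepsilon;\frac y\varepsilon\Big)\operatorname{Ai}'\Big(\frac\zeta{h^{2/3}}\Big)+O(h^\infty). \tag{5}$$
*If $\Pi_t$ is the projection onto $\dot\gamma(t)^\sigma$ along $\ddot\gamma(t)$, then*
$$A_0(\gamma(t),0;Y)=2\pi|\kappa(t)|^{-1/3}G_t(\Pi_tY).$$
*In particular, uniformly for $t$ near $t_0$, bounded $u\in\mathbb R$ and bounded $w\in\dot\gamma(t)^\sigma$,*
$$h^dW\Big(\gamma+h^{1/2}w-h^{2/3}u\frac{\ddot\gamma}\kappa\Big)=2\pi\Big(\frac h{|\kappa|}\Big)^{1/3}\operatorname{Ai}\Big(\frac{2u}{\kappa^{1/3}}\Big)G_t(w)+O(h^{2/3}). \tag{6}$$

At the midpoint of a short chord, the definitions give $\zeta\le0$ and $\frac23|\zeta|^{3/2}=|\mathcal A|$. This extends the interpretation by circular segments in [L1].

**Theorem 3 (transition and quartic law).** *Let $t_0$ be regular, with no condition on $\kappa$. Uniformly for $t$ near $t_0$ and bounded $Y\in\mathbb R^{2d}$,*
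$$h^dW(\gamma+h^{1/2}Y)=h^{1/4}\int_{\mathbb R}\cos\Big(\frac{2\sigma(Y,\dot\gamma)v+\kappa v^3/3}{h^{1/4}}\Big)G_t\big(Y-\tfrac12v^2\ddot\gamma\big)\,dv+O(h^{1/2}). \tag{7}$$
*In particular, suppose $\kappa(t_0)=0$, and fix $\mathbf n$ with $\sigma(\mathbf n,\dot\gamma(t_0))=1$. Then at $t=t_0$, for bounded $u$ and bounded $w\in\dot\gamma^\sigma$,*
$$h^dW(\gamma+h^{1/2}w+h^{3/4}u\,\mathbf n)=h^{1/4}\int_{\mathbb R}\cos(2uv)\,G_{t_0}\big(w-\tfrac12v^2\ddot\gamma\big)\,dv+O(h^{1/2}). \tag{8}$$

For a Gaussian state, (8) is the Fourier transform of the exponential of a real quartic polynomial. The layer has width $h^{3/4}$ instead of $h^{2/3}$, and height $h^{-d+1/4}$ instead of $h^{-d+1/3}$.

Put
$$P_*=\max_{\lambda\in\mathbb R}\int_{\mathbb R}e^{-(v^2-\lambda)^2}dv .$$

**Theorem 4 (sup norm).** *Let $\psi_h$ be a Gaussian orbital state. Suppose that every point is regular and that no two distinct points of $\gamma$ have parallel tangent lines.*

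*(a) If $\kappa$ has no zero, then*
$$(\pi h)^d\|W\|_\infty\sim\frac{2\pi}T\,\|\operatorname{Ai}\|_{L^\infty(\mathbb R)}\Big(\frac h{\min|\kappa|}\Big)^{1/3}.$$

*(b) If $\kappa$ has a zero, then*
$$(\pi h)^d\|W\|_\infty\sim\frac{P_*}T\Big(\frac{4h}\mu\Big)^{1/4},\qquad \mu=\min_{\kappa(t)=0}Q_t(\ddot\gamma(t))>0 .$$

### The hydrogen atom

Let $d=3$, $h=1/(N+1)$, $0\le e\le1$ and $\ell=\sqrt{1-e^2}$. Put
$$f(\xi)=\frac2{1+|\xi|^2},\qquad \omega(\xi)=(f\xi,\,1-f)\in S^3,\qquad \alpha=(-i,\ell,0,e).$$
Define $\psi_h$ through its unitary semiclassical Fourier transform:
$$\hat\psi_h(\xi)=(2\pi^2h)^{-1/2}f(\xi)^2\,(\alpha\cdot\omega(\xi))^N. \tag{9}$$

Fock's theorem [F] (see also [L2]) says that $f^2\,\mathcal Y\circ\omega$ is the transform of an eigenfunction of $-\frac{h^2}2\Delta-\frac1{|x|}$ with eigenvalue $-\frac12$, whenever $\mathcal Y$ is a spherical harmonic of degree $N$ on $S^3$. So the $\psi_h$ are exact eigenfunctions. They are the orbital coherent states of [GDB, L2] for the Kepler orbit $\gamma=(x,\xi)$ given by
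$$x=(\cos s-e,\ \ell\sin s,\ 0),\quad \xi=\frac{(-\sin s,\ \ell\cos s,\ 0)}r,\quad r=|x|=1-e\cos s,\quad dt=r\,ds. \tag{10}$$
Up to rotation and scaling, every Kepler orbit of negative energy has this form. Let $L=x\times\xi$ be the angular momentum and $R=\xi\times L-x/|x|$ the Runge–Lenz vector.

**Theorem 5.** *(a) Let $e<1$. Every point of $\gamma$ is regular, and Theorems 1–3 hold for $W$ with $T=2\pi$ and*
$$\kappa=\frac{2r^2-3r+3\ell^2}{r^5},\qquad G_t(w)=\frac1{2\pi^4}\exp\big(-|dL(w)|^2-|dR(w)|^2\big)\quad(w\in\dot\gamma^\sigma).$$
*If $e^2<5/8$, the Airy law (6) holds along the whole orbit. If $e^2\ge5/8$, it is replaced by the quartic law (8) exactly where*
$$r=r_\pm=\tfrac14\big(3\pm\sqrt{24e^2-15}\big).$$
*There are two such points if $e^2=5/8$, and four if $e^2>5/8$.*

*(b) For fixed $e$, as $h\to0$,*
$$(\pi h)^3\|W\|_\infty\ \begin{cases}=1,& e=0,\\[2pt] \sim\|\operatorname{Ai}\|_{L^\infty(\mathbb R)}\,(h/\min\kappa)^{1/3},&0<e<\sqrt{5/8},\\[2pt] \sim\dfrac{P_*}{2\pi}\Big(\dfrac{4r_+^8\,h}{\ell^2(4r_+^2+9\ell^2)}\Big)^{1/4},&\sqrt{5/8}\le e<1,\\[6pt] \asymp h^{1/5},&e=1.\end{cases}$$

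## 3. Proof of Theorem 1

**Step 1: an integral over chords.** In the definition of $W_h(u_t,u_s)$, replace $v$ by $q(t)-q(s)+\varepsilon v$. Use (1) for the remainder in (2). This gives, uniformly for $z\in\mathbb R^{2d}$,
$$h^dW(z)=\frac1\varepsilon\iint e^{\frac ih[\mathcal A+\sigma(c,z-m)]}\,g\Big(t,s,\varepsilon;\frac{z-m}\varepsilon\Big)dt\,ds+O(h^\infty), \tag{11}$$
where $g=W_1(a(t,\varepsilon;\cdot),a(s,\varepsilon;\cdot))$ is an amplitude. By periodicity we may integrate over the period square centred at $(t_0,t_0)$.

Write $t=\theta'+\tau$ and $s=\theta'-\tau$, so that $dt\,ds=2\,d\theta'd\tau$. Let $\chi(\theta',\tau)$ be a cutoff with small support, equal to $1$ near $(t_0,0)$. By regularity, $m$ stays away from $\gamma(t_0)$ on the support of $1-\chi$. So, if $\Omega$ is small, inserting $\chi$ in (11) costs $O(h^\infty)$.

Let $z=M(\theta,\rho)+y\in\Omega$, and put $\Delta=(\theta'-\theta,\ \tau^2-\rho,\ y)$. Taylor's formula gives
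$$z-m=\Lambda\Delta,$$
where $\Lambda$ is a linear map depending smoothly on $(z,\theta',\tau)$. At $z=\gamma(\theta)$, $\theta'=\theta$, $\tau=0$, it is
$$\Lambda(\eta,X,Y)=Y-\eta\dot\gamma(\theta)-\tfrac12X\ddot\gamma(\theta). \tag{12}$$
Hence $\Lambda$ is uniformly invertible when $\Omega$ and $\operatorname{supp}\chi$ are small.

**Step 2: the phase.** The phase in (11) is $\tau\Psi(z;\theta',\tau^2)$, where
$$\Psi(z;\theta',\rho')=\tfrac23\rho'K(\theta',\rho')+2\sigma\big(V(\theta',\rho'),\,z-M(\theta',\rho')\big).$$
The two components of (3) say that the smooth functions
$$f_1=\tfrac23\rho K_\theta-2\sigma(V,M_\theta),\qquad f_2=K+\tfrac23\rho K_\rho-2\sigma(V,M_\rho)$$
vanish for $\rho\ge0$. At $(\theta',\rho')=(\theta,\rho)$ we have
$$\Psi=\tfrac23\rho K+2\sigma(V,y),\qquad \Psi_{\theta'}=2\sigma(V_\theta,y)+f_1,\qquad \Psi_{\rho'}=-\tfrac13K+2\sigma(V_\rho,y)+f_2 .$$
Taylor's formula therefore gives
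$$\Psi(z;\theta',\tau^2)=-2U-\tfrac13K\tau^2+\mathcal R[\Delta]+(\theta'-\theta)f_1+(\tau^2-\rho)f_2 .$$
Here $\mathcal R$ is a real quadratic form with coefficients smooth in $(z,\theta',\tau)$.

For every $n$,
$$|f_j(\theta,\rho)|\le C_n\max(-\rho,0)^n\le C_n|\tau^2-\rho|^n\le C_n'|z-m|^n .$$
Dropping $f_1$ and $f_2$ thus changes the integrand of (11) by
$$O\big(h^{-1}|z-m|^n\langle(z-m)/\varepsilon\rangle^{-n}\big)=O(\varepsilon^{n-2}).$$
So we may drop them.

**Step 3: rescaling.** Put $\theta'=\theta+\varepsilon\eta$. We obtain (4) with
$$B=2\int\chi(\theta',\tau)\,e^{i\tau\mathcal R[\eta,X,Y]}\,g\big(\theta'+\tau,\theta'-\tau,\varepsilon;\Lambda(\eta,X,Y)\big)\Big|_{\theta'=\theta+\varepsilon\eta}\,d\eta .$$
Differentiating the integrand produces only polynomial factors in $(\eta,X,Y)$ and derivatives of $g$. Since $\Lambda$ is uniformly invertible, $B$ is an amplitude. Its value at $z=\gamma(t)$, $\tau=\varepsilon=0$ follows from (12). ∎

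We record how the coordinates behave at distance $O(\varepsilon)$ from the curve. Let $z=\gamma(t)+\varepsilon Y$ with $Y$ bounded, and write
$$Y=\theta_1\dot\gamma(t)+\tfrac12\rho_1\ddot\gamma(t)+y_1,\qquad y_1\in\mathcal E.$$
Then $\sigma(Y,\dot\gamma)=\sigma(y_1,\dot\gamma)-\rho_1\kappa/2$. Hence
$$\rho=\varepsilon\rho_1+O(h),\quad y=\varepsilon y_1+O(h),\quad U=\varepsilon\sigma(Y,\dot\gamma)+O(h),\quad K=\kappa+O(\varepsilon). \tag{13}$$

## 4. Proof of Theorem 2

The amplitude in (4) varies rapidly in $\tau$, so the usual Airy expansion does not apply directly. We first remove this variation by an exact identity.

**Step 1: a slowly varying amplitude.** Shrink $\Omega$ so that $K$ is bounded away from zero. Put
$$\rho_*=-2U/K=\rho-2\sigma(y,V)/K,\qquad \phi(\tau)=\rho_*\tau-\tau^3/3 .$$
The exponential in (4) is $e^{iK\phi(\tau)/h}$. By Fourier inversion there is an amplitude $\widehat B$ with
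$$B\Big(z,\tau,\varepsilon;X-\frac{2\sigma(Y,V)}K,Y\Big)=\int e^{iKkX}\,\widehat B(z,\tau,\varepsilon;k,Y)\,dk .$$
Use this in (4) with $X=(\tau^2-\rho_*)/\varepsilon$ and $Y=y/\varepsilon$. For $\tau=v+\varepsilon k$, expansion gives
$$\phi(\tau)+\varepsilon k(\tau^2-\rho_*)=\phi(v)+\varepsilon^2k^2v+\tfrac23\varepsilon^3k^3 .$$
By Fubini's theorem,
$$h^dW(z)=\int e^{iK\phi(v)/h}\,b(z,v,\varepsilon;y/\varepsilon)\,dv+O(h^\infty),$$
where
$$b(z,v,\varepsilon;Y)=\int e^{iK(k^2v+\frac23\varepsilon k^3)}\,\widehat B(z,v+\varepsilon k,\varepsilon;k,Y)\,dk .$$
This is an amplitude, and its $v$-derivatives are bounded on compact sets uniformly in $\varepsilon$.

Choose $\chi_1\in C_c^\infty(\mathbb R)$ equal to $1$ on a large interval containing in its interior the $\tau$-support of $B$ and all the points $\pm|\rho_*|^{1/2}$. On the support of $1-\chi_1$, only $|k|\ge c|v|/\varepsilon$ contributes to $b$. So inserting $\chi_1(v)$ costs $O(h^\infty)$.

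**Step 2: reduction to Airy functions.** This step is the classical one of [CFU]. Write
$$b(v)=b_{\rm ev}(v^2)+v\,b_{\rm od}(v^2).$$
Extend $b_{\rm ev}$ and $b_{\rm od}$ to negative arguments by Seeley's continuous linear extension operator. These operations are linear and continuous, so they preserve smooth dependence on the parameters and Schwartz dependence on $Y$. Taylor's formula at $\rho_*$ gives amplitudes $b_0,b_1,\tilde b$ with
$$b(v)=b_0+b_1v+(v^2-\rho_*)\tilde b(v),\qquad b_0=b_{\rm ev}(\rho_*),\quad b_1=b_{\rm od}(\rho_*).$$

By nonstationary phase,
$$\int\chi_1e^{iK\phi/h}dv=2\pi(h/|K|)^{1/3}\operatorname{Ai}(\zeta/h^{2/3})+O(h^\infty).$$
With an extra factor $v$, the integral is a smooth multiple of $h^{2/3}\operatorname{Ai}'(\zeta/h^{2/3})$, modulo $O(h^\infty)$. Since $\phi'=\rho_*-v^2$, integration by parts turns the last term into
$$\frac h{iK}\int\chi_1e^{iK\phi/h}\,\partial_v\tilde b\,dv+O(h^\infty).$$
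This has the original form with an extra factor $h$. Iteration and Borel's lemma give (5).

**Step 3: the leading term.** At $z=\gamma(t)$ we have $\rho_*=0$. Hence at $\varepsilon=0$,
$$b_0=b(0)=B\big(\gamma(t),0,0;-2\sigma(Y,\dot\gamma)/\kappa,\,Y\big)=G_t\big(Y+\sigma(Y,\dot\gamma)\ddot\gamma/\kappa\big)=G_t(\Pi_tY).$$
This gives the value of $A_0$.

For (6), apply (13) to $Y=w-h^{1/6}u\ddot\gamma/\kappa$. It gives $\zeta/h^{2/3}=2u/\kappa^{1/3}+O(h^{1/3})$. Also $\Pi_ty_1\equiv w$ modulo $\mathbb R\dot\gamma$. Substituting in (5) proves (6). ∎

## 5. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Put $\tau=h^{1/4}v$ in (4). By (13),
$$h^{-1}\big(2U\tau+\tfrac13K\tau^3\big)=h^{-1/4}\big(2\sigma(Y,\dot\gamma)v+\tfrac13\kappa v^3\big)+O(h^{1/4}\langle v\rangle^3).$$
For every $n$, the amplitude in (4) equals
$$G_t\big(y_1-\tfrac12(v^2-\rho_1)\ddot\gamma\big)+O(h^{1/4}\langle v\rangle^{-n}).$$
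The main term is $G_t(Y-\frac12v^2\ddot\gamma)$, because $G_t$ is invariant along $\dot\gamma$. It decays rapidly in $v$, because $\dot\gamma$ and $\ddot\gamma$ are independent. It is also even in $v$. Integration gives (7). Taking $Y=w+h^{1/4}u\,\mathbf n$ gives (8). ∎

We shall use van der Corput's lemma [S, Ch. VIII, §1.2]. If $|\Phi^{(j)}|\ge\lambda$ on an interval $I$, and $\Phi'$ is monotone when $j=1$, then
$$\Big|\int_Ie^{i\Phi}\beta\Big|\le C_j\lambda^{-1/j}\big(\|\beta\|_\infty+\|\beta'\|_1\big). \tag{14}$$

**Proof of Theorem 4.** First let $z$ lie outside a fixed neighbourhood of $\gamma$. In (11), pairs $(t,s)$ near the diagonal of the torus contribute $O(h^\infty)$. Off the diagonal, $m$ is an immersion because no two tangents are parallel. So the remaining pairs are covered by finitely many discs on which $m$ is bi-Lipschitz. On each disc,
$$\iint\langle(z-m)/\varepsilon\rangle^{-3}dt\,ds\le C\varepsilon^2 .$$
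Thus $h^dW(z)=O(h^{1/2})$ uniformly. It remains to consider finitely many neighbourhoods $\Omega$ covering $\gamma$.

(a) Since $|\operatorname{Ai}'(s)|\le C\langle s\rangle^{1/4}$, the second term of (5) is $O(h^{1/2})$. Suppose $h^{d-1/3}|W(z_h)|$ is bounded away from zero. Since $\operatorname{Ai}$ tends to zero at $\pm\infty$, both $y/\varepsilon$ and $\zeta/h^{2/3}$ must stay bounded. So $y\to0$ and $\rho\to0$, and a subsequence of $z_h$ tends to some $\gamma(t)$. The formula for $A_0$ gives the upper bound. By (6), it is attained with $w=0$ at a point where $|\kappa|$ is least.

(b) We have $\int\langle v^2-\lambda\rangle^{-2}dv\le C\langle\lambda\rangle^{-1/2}$ and $\operatorname{dist}(z,\gamma)\le C(|\rho|+|y|)$. Taking absolute values in (4) gives
$$h^d|W(z)|\le Ch^{1/4}\langle\operatorname{dist}(z,\gamma)/\varepsilon\rangle^{-1/2}.$$
It therefore suffices to consider $z_h=\gamma(t_h)+\varepsilon Y_h$ with $(t_h,Y_h)\to(t,Y)$, and to use (7).

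If $\kappa(t)\ne0$, the integral in (7) tends to zero by (14) with $j=3$. If $\kappa(t)=0$ but $\sigma(Y,\dot\gamma)\ne0$, it tends to zero by (14) with $j=1$ on compact intervals, together with the uniform decay of the amplitude.

In the remaining case, both $Y$ and $\ddot\gamma$ lie in $\dot\gamma^\sigma$. Put $\mu_t=Q_t(\ddot\gamma)$, and write $Y=\lambda\mu_t^{-1/2}\ddot\gamma+Y'$ with $Y'$ orthogonal to $\ddot\gamma$ for $Q_t$. The upper limit of the modulus of the integral is at most
$$\int G_t(Y-\tfrac12v^2\ddot\gamma)\,dv=\frac{e^{-Q_t(Y')}}{\pi^dT}\Big(\frac4{\mu_t}\Big)^{1/4}\int e^{-(v^2-\lambda)^2}dv\le\frac{P_*}{\pi^dT}\Big(\frac4\mu\Big)^{1/4}.$$
By (8) with $u=0$, this bound is attained when $\mu_t=\mu$, $Y'=0$ and $\lambda$ is optimal. ∎

## 6. Oscillators and Gaussian beams

Let $\widehat H=\frac12\sum\nu_j(x_j^2-h^2\partial_j^2)$ with all $\nu_j>0$. Let $\gamma$ be a nonconstant periodic orbit with energy $E$ and least period $T$. Take $h$ such that $T(E/h-\frac12\sum\nu_j)\in2\pi\mathbb Z$. Let $\varphi$ be the standard Gaussian coherent state at $\gamma(0)$, and let $\psi_h$ be the normalization of
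$$\int_0^Te^{-it(\widehat H-E)/h}\varphi\,dt .$$

**Proposition 6.** *These $\psi_h$ are exact eigenfunctions and form a Gaussian orbital state, with $Q_t(w)=\operatorname{dist}(w,\mathbb R\dot\gamma(t))^2$. Every point is regular, and $\kappa=\sum\nu_j^3(q_j^2+p_j^2)>0$.*

*Proof.* The integrand is $u_t$ in (2) with
$$a=e^{-it\sum\nu_j/2}\,\pi^{-d/4}e^{-|X|^2/2}.$$
It is periodic because $S(T)=ET$. Hence its integral is annihilated by $\widehat H-E$. With $I_j=(q_j^2+p_j^2)/2$, the squared norm of the integral is
$$T\int_{-T/2}^{T/2}e^{-it\sum\nu_j/2}\exp\Big(\frac1h\sum_jI_j\big(e^{-i\nu_jt}-1+i\nu_jt\big)\Big)dt\sim\frac{2T\sqrt{\pi h}}{|\dot\gamma|}(1+c_1h+\cdots),$$
by Laplace's method. By Borel's lemma, normalization preserves the form (2). The Wigner function of $\pi^{-d/4}e^{-|X|^2/2}$ is $\pi^{-d}e^{-|Y|^2}$, and integrating along $\dot\gamma$ gives the stated profile.

The curve lies on a Euclidean sphere, so it contains no midpoint of a chord. Finally, $\kappa=H''(\dot\gamma,\dot\gamma)$ has the stated value, and $\kappa\neq0$ implies that $\dot\gamma$ and $\ddot\gamma$ are independent. ∎

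When all $\nu_j=1$, these are Lohr's states, with $T=2\pi$, $\kappa=2E$ and $\ddot\gamma=-\gamma$. Then (6) gives exactly his scaling limit, and (5) extends his uniform formula to all orders.

The error in (6) is sharp already in that case. For $d=2$, on the orbit, $(\pi h)^2W$ is the Laguerre function $(-1)^Ne^{-x/2}L_N(x)$ at $x=4N+4$. By [Sz, Theorem 8.22.8], this equals
$$(2N)^{-1/3}\big[\operatorname{Ai}((2N)^{-1/3})+O(N^{-2/3})\big].$$
So the $\operatorname{Ai}'$ term has relative order $N^{-1/3}$; the arXiv version of [L1] prints $N^{-2/3}$.

For hydrogen we need the following lemma.

**Lemma 7 (Gaussian beams).** *Let $q:\mathbb R/T\mathbb Z\to\mathbb R^d$ be an embedded curve. Let $\vartheta$ be a smooth map from a tubular neighbourhood to $\mathbb R/T\mathbb Z$ with $\vartheta(q(t))=t$. Suppose*
$$\psi_h=h^{-(d-1)/4}b(x)e^{i\phi(x)/h}+O_{L^2}(h^\infty),$$
*with $b$ smooth and compactly supported in the tube. Assume:*

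- *$\phi$ is smooth and possibly multivalued, but $d\phi$ and $e^{i\phi/h}$ are single-valued;*
- *$\phi(q(0))=0$, $\operatorname{Im}\phi=0$ on the curve, and $\operatorname{Im}\phi\ge c\operatorname{dist}(x,q)^2$;*
- *the image of $|\psi_h|^2dx$ under $\vartheta$ tends to $dt/T$.*

*Then $\psi_h$ is a Gaussian orbital state on $\gamma=(q,d\phi(q))$, with*
$$Q_t(X,\Xi)=\mathsf B(X)+\mathsf B^{-1}(P),\qquad P=\Xi-(\operatorname{Re}\phi'')X. \tag{15}$$
*Here $\mathsf B=\operatorname{Im}\phi''(q(t))$ is regarded as a positive form on $\mathbb R^d/\mathbb R\dot q$, and $\mathsf B^{-1}$ is its dual form. Formula (15) holds in any coordinates on the base.*

*Proof.* At a cost $O(h^\infty)$, we may assume that $b$ is supported in a thin tube. Take a real $\chi\in C_c^\infty(\mathbb R)$ with integral $1$. Inserting
$$1=\varepsilon^{-1}\int\chi\big((\vartheta(x)-t)/\varepsilon\big)\,dt$$
gives (2), with
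$$a=\chi\Big(\frac{\vartheta(q+\varepsilon X)-t}\varepsilon\Big)\,b(q+\varepsilon X)\exp\Big(\frac i{\varepsilon^2}\big[\phi(q+\varepsilon X)-\phi(q)-\varepsilon p\cdot X\big]\Big).$$
On its support, $\varepsilon|X|\le C(\operatorname{dist}(q(t)+\varepsilon X,q)+\varepsilon)$. So the exponential is $O(e^{-c'|X|^2})$ there. By Taylor's formula, the two quotients are a linear and a quadratic form in $X$, with coefficients smooth in $(t,\varepsilon X)$. Thus $a$ is an amplitude, and
$$a_t(X)=b(q)\,\chi(d\vartheta(X))\,e^{i\phi''X\cdot X/2}.$$

Fix $t$. After a linear change of variables of determinant $1$, we may assume that $\dot q$ is the first basis vector and $d\vartheta=dX_1$. Since $\phi''\dot q=\dot p$, the shear $(X,\Xi)\mapsto(X,P)$ sends $\dot\gamma$ to $\partial_{X_1}$ and $\dot\gamma^\sigma$ to $\{P_1=0\}$. Writing $X=(X_1,X')$ and $P=(P_1,P')$, a Gaussian integration gives
$$W_1(a_t,a_t)=|b|^2\,W_1(\chi,\chi)(X_1,P_1)\,\pi^{-\frac{d-1}2}(\det\mathsf B)^{-\frac12}e^{-\mathsf B(X')-\mathsf B^{-1}(P')}.$$
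We have $\int W_1(\chi,\chi)(X_1,0)\,dX_1=1/(2\pi)$. By Laplace's method, the last hypothesis says that $|b|^2\pi^{(d-1)/2}(\det\mathsf B)^{-1/2}=1/T$. Hence $G_t=(\pi^dT)^{-1}e^{-Q_t}$ on $\dot\gamma^\sigma$.

Finally, $\mathsf B$ is a Hessian at a critical point, and $P$ is the derivative of the covector $\xi-d\operatorname{Re}\phi(x)$ at one of its zeros. Both are independent of coordinates. ∎

## 7. Proof of Theorem 5 for $e<1$

We have $W=W_h(\hat\psi_h,\hat\psi_h)\circ J$, where $J(x,\xi)=(\xi,-x)$ is linear and symplectic. So it suffices to apply the general theorems to $\hat\psi_h$ and $J\gamma$.

**Step 1: $\hat\psi_h$ is a Gaussian beam.** Put $\omega_0(s)=\operatorname{Re}\alpha\cos s+\operatorname{Im}\alpha\sin s$. Along (10) we have $f=r$ and $\omega(\xi)=\omega_0(s)$. Since $e<1$, this great circle avoids the pole $(0,0,0,1)$.

Use the coordinates
$$\omega=\sqrt{1-|n|^2}\,\omega_0(s)+n,\qquad n\perp\operatorname{Re}\alpha,\ \operatorname{Im}\alpha,\quad |n|<1 .$$
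Then $\alpha\cdot\omega=\exp(i\phi)$ with
$$\phi=s-\tfrac i2\log(1-|n|^2).$$
Away from $n=0$, the function (9) is exponentially small in $L^2$. Near $n=0$, it has the form in Lemma 7 with $b=(2\pi^2)^{-1/2}f^2/(\alpha\cdot\omega)$.

The volume form of $S^3$ is $f^3d\xi=ds\,dn$, so
$$|\hat\psi_h|^2d\xi=(2\pi^2h)^{-1}(1-\omega_4)(1-|n|^2)^N\,ds\,dn .$$
Since $\omega_4$ is odd, the total mass is $1$; this also holds for $e=1$. The measure converges to $r\,ds/2\pi=dt/2\pi$ on the circle. Thus Lemma 7 applies.

The cotangent lift of $\omega$ sends $J(x,\xi)$ to $(\omega(\xi),\eta)$, where
$$\eta=\big(-x/f+(x\cdot\xi)\xi,\ -x\cdot\xi\big).$$
This is Moser's map [M]. Along (10), $x\cdot\xi=e\sin s$ and $\eta=\omega_0'(s)$, which is the gradient of $\phi$. So the curve supplied by Lemma 7 is $J\gamma$.

**Step 2: the profile.** Let $(\varsigma,\upsilon)$ be the coordinates dual to $(s,n)$. The space $\dot\gamma^\sigma$ is given by $\delta\varsigma=0$, and (15) reads
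$$Q=|\delta n|^2+|\delta\upsilon|^2 .$$
On this space,
$$\delta(\omega\wedge\eta)=\delta n\wedge\omega_0'+\omega_0\wedge\delta\upsilon,$$
whose squared norm is $Q$.

By the formula for $\eta$, the six components of $\omega\wedge\eta$ are, up to sign, those of $L$ and of $\frac12(|\xi|^2-1)x-(x\cdot\xi)\xi$. The latter vector equals $R$ on the energy surface. Since $\dot\gamma^\sigma$ is tangent to that surface, $Q=|dL|^2+|dR|^2$.

**Step 3: regularity and curvature.** Newton's equation gives
$$\dot\gamma=\Big(\xi,\,-\frac x{r^3}\Big),\qquad \ddot\gamma=\Big(-\frac x{r^3},\ -\frac\xi{r^3}+\frac{3\dot r\,x}{r^4}\Big).$$
These are independent because $L\ne0$. An ellipse contains no midpoint of one of its chords. So every point is regular.

Using $|\xi|^2=2/r-1=\dot r^2+\ell^2/r^2$, we find
$$\kappa=\frac1{r^4}+\frac{|\xi|^2-3\dot r^2}{r^3}=\frac{2r^2-3r+3\ell^2}{r^5}.$$
The numerator has discriminant $24e^2-15$. At $r=1\pm e$ it equals $r(3-r)>0$. Its minimum is at $r=3/4$, which lies in $(1-e,1+e)$ when $e^2\ge5/8$. In that case the roots $r_\pm$ lie in this interval, and each is attained at two points of the orbit. This proves (a).

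**Step 4: the sup norm.** If $e=0$, then $\psi_h$ has parity $(-1)^N$. So $|W(0)|=(\pi h)^{-3}$, which is maximal by (1).

Let $0<e<1$. Suppose $\dot\gamma(t')=\lambda\dot\gamma(t)$, that is,
$$\xi'=\lambda\xi,\qquad x'/r'^3=\lambda x/r^3 .$$
Taking norms in the second equation gives $(r/r')^2=|\lambda|$. Taking the cross product of the two equations and using conservation of $L$ gives $(r/r')^3=\lambda^2$. Hence $r=r'$, $\lambda=\pm1$ and $\gamma(t')=\lambda\gamma(t)$. The case $\lambda=-1$ is impossible, since $R$ is odd, conserved, and of length $e>0$. So distinct points have nonparallel tangents, and Theorem 4 applies.

It remains to compute $\mu$. From the formula for $\ddot\gamma$,
$$dL(\ddot\gamma)=-\frac{2L}{r^3},\qquad dR(\ddot\gamma)=-\frac3{r^3}\Big(\xi-\frac{\dot r\,x}r\Big)\times L .$$
At a zero of $\kappa$ this gives
$$Q(\ddot\gamma)=\frac{4\ell^2}{r^6}+\frac{9\ell^4}{r^8}.$$
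This decreases in $r$, so the minimum occurs at $r_+$. The second and third cases of (b) follow. ∎

## 8. Proof of Theorem 5 for $e=1$

The collision orbit is unbounded in phase space, so we argue directly. Write $\xi=(k,\xi')$ and $x=(x_1,x')$. In this section $f=f(k)=2/(1+k^2)$. Choose a real $s(k)$ with $\exp(is)=(k-i)/(k+i)$. Then $s'=f$, and
$$\alpha\cdot\omega=\frac{(k-i)^2+|\xi'|^2}{1+k^2+|\xi'|^2}.$$

**Step 1: an $L^2$ approximation.** For $P\in\mathbb R^2$ put
$$F_h(k,P)=\varepsilon\exp(-iNs(k))\,\hat\psi_h(k,\varepsilon P),\qquad F_0(k,P)=\frac{f^2}{\sqrt{2\pi^2}}\exp\big(-\tfrac12f^2(1-ik)|P|^2\big).$$
Both have norm $1$ in $L^2(\mathbb R^3)$. For $F_0$ this follows from $\|F_0(k,\cdot)\|_2^2=f^2/2\pi$.

Let $l=\log(1/h)$ and $\mathcal D=\{\langle k\rangle\le h^{-1/6},\ f|P|\le l\}$. Put
$$a_1=\frac{h|P|^2}{(k-i)^2},\qquad a_2=\frac{h|P|^2}{1+k^2}.$$
Then
$$F_h=\frac{f^2}{\sqrt{2\pi^2}}\,(1+a_2)^{-2}\Big(\frac{1+a_1}{1+a_2}\Big)^N,\qquad a_1-a_2=-\tfrac h2f^2(1-ik)|P|^2 .$$
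On $\mathcal D$ we have $|a_1|=a_2=O(h^{2/3}l^2)$ and $|a_1-a_2|=O(h^{5/6}l^2)$. Also
$$\log\frac{1+a_1}{1+a_2}=(a_1-a_2)(1+O(a_2)).$$
Hence $F_h=F_0\,(1+O(h^{1/2}l^4))$ on $\mathcal D$.

The mass of $|F_0|^2$ outside $\mathcal D$ is $O(h^{1/2})$. Since both norms equal $1$, the mass of $|F_h|^2$ outside $\mathcal D$ is $O(h^{1/2}l^4)$. Therefore
$$\|F_h-F_0\|_2=O(h^{1/4}l^2)=o(h^{1/5}).$$

**Step 2: reduction to one variable.** Put $F=\exp(-is)F_0$. By (1), uniformly in $(x,\xi)$,
$$(\pi h)^3W(x,\xi)=\int_{\mathbb R}\exp(i\Phi(v)/h)\,\beta(v)\,dv+o(h^{1/5}), \tag{16}$$
where
$$\Phi(v)=s(k+v)-s(k-v)+2x_1v,$$
$$\beta(v)=\int F\Big(k+v,\frac{\xi'}\varepsilon+P\Big)\,\overline{F\Big(k-v,\frac{\xi'}\varepsilon-P\Big)}\,\exp(2ix'\cdot P/\varepsilon)\,dP .$$

The formula for $F_0$ gives $\|F(k,\cdot)\|_2+\|\partial_kF(k,\cdot)\|_2\le Cf(k)$. By Cauchy–Schwarz,
$$|\beta|+|\beta'|\le C/D,\qquad D(v)=\big(1+(k+v)^2\big)\big(1+(k-v)^2\big)\ge1+v^2 .$$

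Moreover $\Phi'=\mathcal P/D$, where $\mathcal P=c_4v^4+c_2v^2+c_0$ and
$$c_4=2x_1,\qquad c_2=4+4x_1(1-k^2),\qquad c_0=(1+k^2)\big(4+2x_1(1+k^2)\big).$$
These coefficients satisfy
$$c_2+\frac{2c_0}{1+k^2}-4c_4=12 .$$
So $\sup_{[-1,1]}|\mathcal P|$ is bounded below by a positive absolute constant.

**Step 3: the upper bound.** Remez's inequality states that a polynomial of degree at most $4$ satisfies
$$\sup_I|\mathcal P|\le(4|I|/|Z|)^4\sup_Z|\mathcal P|$$
for every interval $I$ and every subset $Z\subset I$ of positive measure.

For $\lambda>0$ and $j\ge0$, let
$$Z_j=\{v:\ |\Phi'|<\lambda,\ 2^j\le D<2^{j+1}\}.$$
On $Z_j$ we have $|v|\le2^{(j+1)/2}$ and $|\mathcal P|\le2^{j+1}\lambda$. Remez's inequality gives $|Z_j|\le C2^{3j/4}\lambda^{1/4}$. Therefore
$$\int_{|\Phi'|<\lambda}|\beta|\,dv\le C\sum_{j\ge0}2^{-j}|Z_j|\le C\lambda^{1/4}.$$

The function $\Phi'$ is rational of bounded degree. So $\{|\Phi'|\ge\lambda\}$ is a union of a bounded number of intervals on which $\Phi'$ is monotone. By (14), these contribute $O(h/\lambda)$ to (16). Taking $\lambda=h^{4/5}$ gives
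$$(\pi h)^3\|W\|_\infty\le Ch^{1/5}.$$

**Step 4: the lower bound.** Take $x=(-\frac32,0,0)$ and $\xi=(3^{-1/2},0,0)$, a point of the orbit. Then $c_0=c_2=0$ and $D(0)=16/9$, so
$$\Phi'=-3v^4/D,\qquad \Phi(v)=-\tfrac{27}{80}v^5+O(v^7).$$
The amplitude $\beta$ is smooth and independent of $h$, with $\beta(0)=f^2/2\pi=9/(8\pi)$.

Outside any neighbourhood of $0$, $|\Phi'|$ is bounded below, so that region contributes $O(h)$ by (14). Near $0$, a smooth change of variable with derivative $1$ at $0$ makes the phase exactly $-\frac{27}{80}v^5$. The standard asymptotics for a monomial phase [S, Ch. VIII, §1.3] give
$$(\pi h)^3W(x,\xi)\sim\frac9{4\pi}\,\Gamma\Big(\frac65\Big)\cos\Big(\frac\pi{10}\Big)\Big(\frac{80h}{27}\Big)^{1/5}.$$
This proves the lower bound and completes the proof of Theorem 5. ∎
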